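\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\M}}
\newcommand{\BM}{\partial\M}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pyr}{\mathcal{P}}
\newcommand{\Mob}{\mathsf{M}}
\newcommand{\DSCP}{\ensuremath{\mathsf{DSC}^+}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ftilde}{\widetilde f}
\renewcommand{\le}{\leqslant}
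\renewcommand{\ge}{\geqslant}

\title{\bfseries\sffamily Ergodic properties of concurrent systems\\
from a first moment bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A concurrent system consists of a trace monoid acting partially on a finite set.
For irreducible systems, Abbes and Jug\'e proved that every choice of weights
normalizes in exactly one way into a Markov measure on infinite trajectories,
and that Markov measures obey a Strong law of large numbers.

We give a short proof of both theorems. The spectral property, the kernel of
the M\"obius matrix and the ergodicity of the system are obtained on the way.
Everything rests on one estimate: on average, a random trajectory has finitely
many prefixes that avoid a given letter. The estimate holds because disjoint
events have total probability at most~$1$.
\end{abstract}

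\section{Introduction}

This paper gives a simpler proof of the main results of Abbes and
Jug\'e~\cite{AJ}. These are the Strong law of large numbers for irreducible
concurrent systems \cite[Th.~5.6]{AJ} and the existence and uniqueness of the
Markov measure attached to a valuation \cite[Th.~4.4]{AJ}. We prove them under
the original hypotheses, together with the three other theorems of~\cite{AJ}.
Beyond the elementary description of traces as heaps, we only quote the
classical facts listed in~\S\,\ref{sec:tools}.

\paragraph{Motivations and setting.}
In a concurrent system some actions commute, so a run is a partial order of
events. The finite stages of an infinite run, its prefixes, do not form a
sequence. A law of large numbers must therefore control all long prefixes at
once. The probability measures of interest are the Markov measures, for which
the rest of the run after a given prefix depends only on the state reached.
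They were introduced for trace monoids in~\cite{AM} and for concurrent systems
in~\cite{A19}.

\paragraph{Earlier proofs.}
The normal form of Cartier and Foata~\cite{CF} turns a random run into a finite
Markov chain~\cite{A19}. This chain can be reducible even when the system is
irreducible. Abbes, Mairesse and Chen~\cite{AMC} handled this difficulty for
the uniform measure through a \emph{spectral property}: deleting a letter
strictly lowers the growth rate.

The proof in~\cite{AJ} takes the same route for arbitrary weights. The spectral
property comes first, by way of factorizations of paths and poles of rational
series. It yields the block structure of a reducible matrix indexed by states
and cliques. That structure gives uniqueness, and a perturbation argument then
gives the kernel of the M\"obius matrix. The spectral property and uniqueness
together supply the moment bounds behind the law of large numbers, which is
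proved by cutting a run at the occurrences of one letter.

\paragraph{Contributions and outline.}
We reverse this order. After the definitions of Section~\ref{sec:defs}, we show
directly in Section~\ref{sec:bound} that the number of prefixes avoiding a
letter is integrable under every Markov measure (Theorem~\ref{thm:bound}).
Cutting at that letter then gives a stochastic matrix~$P$, indexed by the
states alone, whose invariant column vectors are constant.

In Section~\ref{sec:val}, uniqueness (Theorem~\ref{thm:unique}) is the maximum
principle for~$P$. One identity reduces the kernel of the M\"obius matrix to
that of $\Id-P$ (Theorem~\ref{thm:kernel}). The spectral property becomes a
corollary, and it is never used.

Section~\ref{sec:ergodic} is independent of Section~\ref{sec:val}. It proves a
zero-one law (Theorem~\ref{thm:01}) that assumes only an inequality where
\cite{AJ} assumes shift invariance. This inequality is what sub-additivity
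provides, and the law of large numbers follows (Theorem~\ref{thm:lln}).
Rational series, reducible matrices, higher moments and the characterization of
Markov measures by their M\"obius transform are not needed. The chain of
cliques appears only at the end, because the formula for the limit is stated in
terms of it.

Several ingredients are borrowed. The construction of the measure is that of
Patterson~\cite{Pat}, as adapted in~\cite{AM,A19,AJ}. Cutting a random heap at
a letter, and applying Kingman's theorem along the cuts, is due to
Abbes~\cite{A17a,A17b}. The matrix $P$ and the merging of cuts used in
Lemma~\ref{lem:max} appear in \cite[Lemma~5.4]{AJ}, and the comparison of a
prefix with the last cut in \cite[\S\,5.2]{AJ}. The trace used in
Theorem~\ref{thm:bound} is a one-sided form of the linking sequences of
\cite{AMC} and \cite[Lemma~3.2]{AJ}. Getting a growth gap from divergence and
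from the finite mass of a boundary measure follows a pattern known for discrete
groups~\cite{DOP}. Sub-invariance of the lower limit is familiar from proofs of
Kingman's theorem~\cite{Ste}.

\section{Trace monoids and concurrent systems}
\label{sec:defs}

\subsection{Trace monoids (\cite{CF,Vie,DR,AM})}

\paragraph{Heaps and prefixes.}
Let $I$ be a symmetric irreflexive relation on a finite alphabet~$\Sigma$. The
\emph{trace monoid} $\M$ is generated by $\Sigma$, subject to $ab=ba$ for
$(a,b)\in I$. It is cancellative, and its unit is~$\ve$. Letters $a,b$ are
\emph{dependent} if $(a,b)\notin I$; in particular each letter depends on
itself. We write $|x|$ for the length of a trace, $|x|_a$ for its number of
occurrences of~$a$, and $\M^a=\{x\in\M:|x|_a=0\}$.

The \emph{heap} of a finite or infinite word $a_1a_2\cdots$ is the set of its
positions, called \emph{pieces}, the piece $i$ being labeled~$a_i$. It carries
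the least partial order in which $i$ is below $j$ whenever $i\le j$ and
$a_i,a_j$ are dependent. The words ``below'' and ``above'' allow equality. Up
to isomorphism, the finite heaps are the elements of~$\M$. The infinite ones
form the \emph{boundary}~$\BM$, and $\Mbar=\M\cup\BM$.

A finite trace $x$ is a \emph{prefix} of $\xi\in\Mbar$, written $x\le\xi$, if
$\xi=x\zeta$ for some $\zeta\in\Mbar$. The prefixes of $\xi$ are its finite
down-closed sets of pieces, and $\zeta=x^{-1}\xi$ is the complement of $x$ with
the induced order. Pieces with a common label form a chain. Hence two prefixes
$x,y$ of one heap satisfy
\begin{equation}\label{eq:count}
x\le y\iff \forall b\in\Sigma\quad |x|_b\le|y|_b .
\end{equation}

\paragraph{Normal form.}
A \emph{clique} is a product of distinct commuting letters, also viewed as a
set of letters. Let $\C$ be the set of cliques, $\ve$~included. Write $c\to d$
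if each letter of $d$ depends on some letter of~$c$. Let $C_1(\xi)$ be the
clique of minimal pieces of~$\xi$, and let
$C_{n+1}(\xi)=C_n(C_1(\xi)^{-1}\xi)$. By the definition of the order, for
$c\in\C$,
\begin{equation}\label{eq:normal}
C_1(c\,\xi)=c\iff c\to C_1(\xi).
\end{equation}
The map $\xi\mapsto(C_n(\xi))_{n\ge1}$ identifies $\Mbar$ with the infinite
paths of $(\C,\to)$. The \emph{height} $\tau(x)$ of $x\in\M$ is its number of
non-empty cliques, which is the largest size of a chain of pieces of~$x$.

\paragraph{Cylinders.}
As a space of paths, $\Mbar$ is compact and metrizable. For $x\in\M$, put
$\Up x=\{\xi\in\Mbar:x\le\xi\}$ and $\up x=\Up x\cap\BM$. Membership in $\Up x$
depends on the first $|x|$ cliques only, so $\Up x$ is clopen, and so is
$\{x\}=\Up x\setminus\bigcup_{b\in\Sigma}\Up(xb)$. Together with~$\emptyset$,
the cylinders are closed under intersection and generate the Borel sets. A
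probability measure on $\BM$ is thus determined by its values on the
sets~$\up x$.

\subsection{Concurrent systems (\cite{A19,AJ})}

\paragraph{Trajectories.}
A \emph{concurrent system} $(\M,X)$ is a right action of $\M$ on
$X\sqcup\{\bot\}$ that fixes~$\bot$, where $X$ is a finite set of
\emph{states}. Let $\M_\alpha=\{x:\alpha\cdot x\ne\bot\}$, and let $\BM_\alpha$
be the set of $\omega\in\BM$ whose prefixes all lie in~$\M_\alpha$.

\begin{definition}
The system is \emph{irreducible} if $\Sigma$ and $X$ are non-empty and:
\begin{enumerate}
\item the dependence graph on $\Sigma$ is connected;
\item (\emph{transitivity}) for all states $\alpha,\beta$, some $x$ satisfies
$\alpha\cdot x=\beta$;
\item (\emph{liveness}) for every state $\alpha$ and letter $b$, some $v$
satisfies $vb\in\M_\alpha$.
\end{enumerate}
\end{definition}

\emph{The system is assumed irreducible throughout, except in
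Lemma~\ref{lem:div}.}

\paragraph{Valuations and Markov measures.}
A \emph{valuation} is a family of functions $f_\alpha:\M\to\RR_{\ge0}$,
$\alpha\in X$, with $f_\alpha$ positive exactly on~$\M_\alpha$ and
$f_\alpha(xy)=f_\alpha(x)f_{\alpha\cdot x}(y)$ for $x\in\M_\alpha$. The
$X\times X$ matrices
\[
F(x)_{\alpha,\beta}=f_\alpha(x)\mathbf 1_{\{\alpha\cdot x=\beta\}}
\]
then satisfy $F(xy)=F(x)F(y)$ and $F(\ve)=\Id$. The \emph{M\"obius matrix} of
$f$ is $\Mob(s)=\sum_{c\in\C}(-s)^{|c|}F(c)$.

A \emph{Markov measure} is a family $(m_\alpha)_{\alpha\in X}$ of probability
measures on $\BM$ such that $f_\alpha(x)=m_\alpha(\up x)$ is a valuation. Such
a valuation is called \emph{probabilistic}. We write $\esp_\alpha$ for the
expectation under~$m_\alpha$. The complement of $\BM_\alpha$ is a countable
union of null cylinders, so $m_\alpha(\BM_\alpha)=1$. Comparing values on
cylinders gives the \emph{Markov property}: for $x\in\M_\alpha$,
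\begin{equation}\label{eq:markov}
\text{under $m_\alpha(\,\cdot\mid\up x)$, the heap $x^{-1}\omega$ has law
$m_{\alpha\cdot x}$.}
\end{equation}

\paragraph{State-and-cliques.}
The following notions serve only for the closed formulas of
Section~\ref{sec:ergodic}. A \emph{state-and-clique} is a pair $(\alpha,c)$
with $c$ a non-empty clique in~$\M_\alpha$. It is \emph{stable} if it has a
\emph{protection}, that is, some $x\in\M_\alpha$ such that $C_1(z)=c$ for all
$z\in\M_\alpha$ with $x\le z$. The digraph \DSCP\ has the stable pairs as
vertices, with an edge from $(\alpha,c)$ to $(\beta,d)$ when
$\beta=\alpha\cdot c$ and $c\to d$. A \emph{final component} is a strongly
connected component that no edge leaves.

\subsection{Classical tools}
\label{sec:tools}

We use the weak compactness of the set of probability measures on a compact
metric space, and the four facts below; see for instance~\cite{Dur}.

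\begin{itemize}
\item \emph{Fekete's lemma.} If $0\le w_{n+k}\le w_nw_k$ for $n,k\ge1$, then
$w_n^{1/n}\to\inf_k w_k^{1/k}$.
\item \emph{L\'evy's zero-one law.} If $(\mathcal G_n)$ is a filtration and the
event $A$ lies in $\bigvee_n\mathcal G_n$ up to a null set, then
$\pr(A\mid\mathcal G_n)\to\mathbf 1_A$ almost surely (a.s.).
\item \emph{Kingman's theorem}~\cite{Kin}. Let $\theta$ preserve a probability
measure. If the functions $g_n$ are integrable,
$g_{n+k}\le g_n+g_k\circ\theta^n$ and $\inf_n\esp g_n/n>-\infty$, then $g_n/n$
converges a.s.\ to a finite limit.
\item \emph{Finite Markov chains.} A finite stochastic matrix has an invariant
distribution. If the matrix is irreducible, this distribution is unique, and
from any initial state the time averages of a function converge a.s.\ to its
mean under it.
\end{itemize}

\section{Prefixes that avoid a letter}
\label{sec:bound}

In this section $m$ is a Markov measure with valuation~$f$, and $a$ is any
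letter. Let $N_a(\omega)$ be the number of prefixes of $\omega$ that belong
to~$\M^a$.

\begin{theorem}\label{thm:bound}
For every state $\alpha$, one has
$\displaystyle\esp_\alpha N_a=\sum_{u\in\M^a}f_\alpha(u)<\infty$.
\end{theorem}

\begin{proof}
The equality holds because $N_a=\sum_{u\in\M^a}\mathbf 1_{\up u}$. Choose a
walk $a=b_1,b_2,\dots,b_k$ in the dependence graph that visits every letter,
and fix a state~$\beta$. Using liveness $k$ times, we find a trace
\[
y=v_1b_1\,v_2b_2\cdots v_kb_k\in\M_\beta .
\]
Its pieces $b_1,\dots,b_k$ form a chain that starts with $a$ and carries every
label.

Call a piece of a heap \emph{early} if it is above no piece labeled~$a$. The
early pieces of $y$ form a prefix~$y_0$. Suppose that $\omega=uy\xi$ with
$u\in\M^a$. Each piece of $\xi$ is above a piece of the chain, one with the
same label, so it is not early. The early pieces of $\omega$ therefore form the
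trace~$uy_0$, and by cancellation $\omega$ determines~$u$.

The cylinders $\up(uy)$, for $u\in\M^a$, are thus pairwise disjoint. Hence
\[
f_\beta(y)\sum_{u\in\M^a:\ \alpha\cdot u=\beta}f_\alpha(u)\le1 .
\]
Divide by $f_\beta(y)>0$ and sum over the finitely many states~$\beta$.
\end{proof}

\paragraph{Cuts.}
Put $T_0=\ve$. If $\omega$ has at least $n\ge1$ pieces labeled~$a$, let
$T_n(\omega)$ be the prefix formed by all the pieces below the $n$th one. Let
$\Pyr_n$ be the set of traces that have exactly $n$ pieces labeled~$a$, the
last of which is above every piece. For $p\in\Pyr_n$, the event $\{T_n=p\}$ is
the cylinder~$\up p$. For prefixes $x,y$ of~$\omega$:
\begin{align}
x\le T_n(\omega)&\implies T_n(\omega)=x\,T_{n-|x|_a}(x^{-1}\omega),
\label{eq:merge}\\
|y|_a=n&\implies y=T_n(\omega)\,z\ \text{ with $z\in\M^a$ and }
|z|<N_a\bigl(T_n(\omega)^{-1}\omega\bigr).
\label{eq:rest}
\end{align}
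For \eqref{eq:merge}, if $|x|_a=n$ then $x=T_n(\omega)$. Otherwise the $n$th
piece labeled $a$ in $\omega$ is the $(n-|x|_a)$th in $x^{-1}\omega$, and
$x^{-1}\omega$ has the induced order. For \eqref{eq:rest}, the prefix $y$
contains $T_n(\omega)$, and $z$ has prefixes of each length $0,\dots,|z|$.

Call $\omega\in\BM$ \emph{fair} if, for every letter $b$ and every~$n$, only
finitely many prefixes of $\omega$ have exactly $n$ occurrences of~$b$. Every
letter then occurs infinitely often, so all the $T_n(\omega)$ exist, and
$x^{-1}\omega$ is fair for each prefix~$x$.

\begin{lemma}\label{lem:fair}
Under each $m_\alpha$, almost every $\omega$ is fair. If $\omega$ is fair and
$x\le\omega$, then $x\le y$ for all but finitely many prefixes $y$ of~$\omega$.
In particular $x\le T_n(\omega)$ for large~$n$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:bound} and~\eqref{eq:markov}, almost surely
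$N_b(x^{-1}\omega)<\infty$ for every letter $b$ and every prefix~$x$. Then
\eqref{eq:rest}, applied to each letter, shows that $\omega$ is fair. The
second claim follows from~\eqref{eq:count}.
\end{proof}

In particular $T_1$ is a.s.\ defined, and the matrix
\[
P=\sum_{p\in\Pyr_1}F(p),\qquad
P_{\alpha,\beta}=m_\alpha(\alpha\cdot T_1=\beta),
\]
is stochastic. By \eqref{eq:markov} and \eqref{eq:merge} with $x=T_1$,
induction gives $(P^n)_{\alpha,\beta}=m_\alpha(\alpha\cdot T_n=\beta)$.

\begin{lemma}\label{lem:max}
If $V:X\to\RR$ satisfies $PV=V$, then $V$ is constant.
\end{lemma}

\begin{proof}
Let $V$ be maximal at $\alpha$ and minimal at~$\beta$. Since
$V(\alpha)=\esp_\alpha V(\alpha\cdot T_n)$, we have $m_\alpha$-a.s.\
$V(\alpha\cdot T_n)=V(\alpha)$ for all~$n$. Likewise, $m_\beta$-a.s.\
$V(\beta\cdot T_n)=V(\beta)$ for all~$n$. Choose $x$ with $\alpha\cdot x=\beta$.
By~\eqref{eq:markov}, there is a fair $\omega=x\xi$ such that $\omega$ has the
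first property and $\xi$ has the second. For large~$n$, Lemma~\ref{lem:fair}
and \eqref{eq:merge} give
$\alpha\cdot T_n(\omega)=\beta\cdot T_{n-|x|_a}(\xi)$. Hence
$V(\alpha)=V(\beta)$.
\end{proof}

\section{Probabilistic valuations}
\label{sec:val}

In this section $f$ is an arbitrary valuation. Put
$G_\alpha(s)=\sum_{x\in\M}f_\alpha(x)s^{|x|}$, and let $\rho$ be the least of
the radii of convergence of these series.

\subsection{Existence and uniqueness}

A \emph{positive cocycle} is a function $\Gamma:X\times X\to\RR_{>0}$ with
$\Gamma(\alpha,\gamma)=\Gamma(\alpha,\beta)\Gamma(\beta,\gamma)$. For any fixed
state~$o$, it satisfies
$\Gamma(\alpha,\beta)=\Gamma(o,\beta)/\Gamma(o,\alpha)$.

\begin{theorem}[{\cite[Th.~4.4]{AJ}}]\label{thm:unique}
There is exactly one pair $(r,\Gamma)$, with $r>0$ and $\Gamma$ a positive
cocycle, for which the valuation
\[
\ftilde_\alpha(x)=r^{|x|}\,\Gamma(\alpha,\alpha\cdot x)\,f_\alpha(x)
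\qquad(x\in\M_\alpha)
\]
is probabilistic. Every $G_\alpha$ has radius of convergence~$\rho$, and the
pair is $(\rho,\Delta)$, where
$\Delta(\alpha,\beta)=\lim_{s\to\rho^-}G_\beta(s)/G_\alpha(s)$.
\end{theorem}

\begin{lemma}\label{lem:div}
For any concurrent system, irreducible or not, $\rho>0$. If $\rho<\infty$, then
$G_\alpha(\rho)=\infty$ for some~$\alpha$.
\end{lemma}

\begin{proof}
Let $w_n=\max_\alpha\sum_{|x|=n}f_\alpha(x)$. A trace of length $n+k$ is a
product of traces of lengths $n$ and~$k$, so $w_{n+k}\le w_nw_k$. By Fekete's
lemma, $1/\rho=\inf_nw_n^{1/n}$. So $\rho>0$, and if $\rho<\infty$ then
$w_n\rho^n\ge1$ for all~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
\emph{Existence.} By liveness, every $\M_\alpha$ contains a letter. So
$w_n\ge\lambda^n$, where $\lambda$ is the least positive weight of a letter,
and $\rho<\infty$. If $\alpha\cdot x=\beta$, then
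$G_\alpha(s)\ge f_\alpha(x)s^{|x|}G_\beta(s)$ for $s>0$. By transitivity and
Lemma~\ref{lem:div}, all the $G_\alpha$ have radius $\rho$ and tend to infinity
as $s\to\rho^-$, and their ratios stay in a compact subset of $(0,\infty)$.

For $s<\rho$, let $\nu_{\alpha,s}$ be the probability measure on $\Mbar$ that
gives mass $f_\alpha(x)s^{|x|}/G_\alpha(s)$ to each $x\in\M$. Then
\[
\nu_{\alpha,s}(\Up x)=s^{|x|}\,\frac{G_{\alpha\cdot x}(s)}{G_\alpha(s)}\,
f_\alpha(x)\qquad(x\in\M_\alpha),
\]
and $\nu_{\alpha,s}(\Up x)=0$ for $x\notin\M_\alpha$. Any sequence
$s\to\rho^-$ has a subsequence along which the ratios $G_\beta/G_\alpha$
converge to a positive cocycle~$\Delta$, and each $\nu_{\alpha,s}$ converges
weakly to some~$m_\alpha$. The masses of the clopen sets $\{x\}$ and $\Up x$
pass to the limit. Hence $m_\alpha(\M)=0$, and $m_\alpha(\up x)$ is the
valuation $\ftilde_\alpha(x)$ of the pair $(\rho,\Delta)$.

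\emph{Uniqueness.} Let $(r,\Gamma)$ and $(r',\Gamma')$ give probabilistic
valuations $g$ and~$g'$, with $t=r'/r\le1$. Put
$V=\Gamma'(o,\cdot)/\Gamma(o,\cdot)$, so that
$V(\alpha)g'_\alpha(x)=t^{|x|}g_\alpha(x)V(\alpha\cdot x)$. Fix a letter. Both
$g_\alpha$ and $g'_\alpha$ sum to $1$ over~$\Pyr_1$, and therefore
\[
V(\alpha)=\sum_{p\in\Pyr_1\cap\M_\alpha}t^{|p|}\,g_\alpha(p)\,V(\alpha\cdot p).
\]
At a maximum of $V$ this gives $V(\alpha)\le tV(\alpha)$, so $t=1$. The
equation now reads $V=PV$, with $P$ the matrix of~$g$. By Lemma~\ref{lem:max},
$V$~is constant, which means that $\Gamma=\Gamma'$.

In particular $\Delta$ does not depend on the subsequence, so the ratios
converge as $s\to\rho^-$.
\end{proof}

\subsection{The spectral property and the M\"obius matrix}

Let $\rho^a$ be defined like $\rho$, for the restriction of the action and of
$f$ to~$\M^a$.

\begin{corollary}[{\cite[Th.~3.1]{AJ}}]
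For every letter $a$, one has $\rho<\rho^a$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:bound}, applied to $\ftilde$, shows that
$\sum_{u\in\M^a}f_\alpha(u)\rho^{|u|}<\infty$ for all~$\alpha$. So
$\rho^a\ge\rho$, and Lemma~\ref{lem:div} for $(\M^a,X)$ excludes equality.
\end{proof}

\begin{theorem}[{\cite[Th.~4.19]{AJ}}]\label{thm:kernel}
The number $\rho$ is a root of smallest modulus of $\det\Mob$. The kernel of
$\Mob(\rho)$ is the line spanned by the positive vector $U=\Delta(o,\cdot)$,
and $\Delta(\alpha,\beta)=U_\beta/U_\alpha$.
\end{theorem}

\begin{proof}
We use the sign cancellation of~\cite{CF,Vie}. The factorizations $x=uc$ with
$c\in\C$ correspond to the subsets $c$ of the set $\max(x)$ of maximal pieces
of~$x$. For any set $A$ of pieces of~$x$,
\begin{equation}\label{eq:sign}
\sum_{A\subseteq c\subseteq\max(x)}(-1)^{|c|}
=(-1)^{|A|}\,\mathbf 1_{\{A=\max(x)\}}.
\end{equation}
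Taking $A=\emptyset$ gives $\bigl(\sum_xs^{|x|}F(x)\bigr)\Mob(s)=\Id$ for
complex $s$ with $|s|<\rho$. So $\det\Mob$ has no root in that disk.

With $D=\operatorname{diag}(U)$, the M\"obius matrix of $\ftilde$ at $1$ is
$D^{-1}\Mob(\rho)D$. It remains to prove that, for a probabilistic~$f$, the
kernel of $\Mob(1)$ consists of the constant vectors. These belong to the
kernel: since $C_1(\omega)\ne\ve$,
\[
\sum_{c\in\C}(-1)^{|c|}f_\alpha(c)
=\esp_\alpha\sum_{c\subseteq C_1(\omega)}(-1)^{|c|}=0 .
\]
Conversely, fix a letter $a$, and take for $A$ in \eqref{eq:sign} the pieces of
$x$ labeled~$a$. The condition $A\subseteq c$ means that $u\in\M^a$. The
condition $A=\max(x)$ means that $x=\ve$ or $x\in\Pyr_1$. Hence
\[
\Bigl(\sum_{u\in\M^a}F(u)\Bigr)\,\Mob(1)=\Id-P ,
\]
the series being absolutely convergent by Theorem~\ref{thm:bound}. So
$\Mob(1)V=0$ implies $PV=V$, and $V$ is constant by Lemma~\ref{lem:max}.
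\end{proof}

\section{Ergodic properties}
\label{sec:ergodic}

Fix a Markov measure $m$ with valuation~$f$, and a letter~$a$. The cuts $T_n$
and the matrix $P$ are those of Section~\ref{sec:bound}.

\subsection{A zero-one law}

With equality in \eqref{eq:subinv}, the next result is \cite[Th.~5.2]{AJ}.

\begin{theorem}\label{thm:01}
Let $Z_\alpha:\BM_\alpha\to[-\infty,\infty]$, $\alpha\in X$, be measurable.
Assume that, for every $\alpha$ and $m_\alpha$-almost every~$\omega$,
\begin{equation}\label{eq:subinv}
Z_\alpha(\omega)\le Z_{\alpha\cdot x}(x^{-1}\omega)\qquad
\text{for all prefixes $x$ of $\omega$}.
\end{equation}
Then there is a constant $\kappa$ such that $Z_\alpha=\kappa$ holds
$m_\alpha$-a.s.\ for every~$\alpha$.
\end{theorem}

\begin{proof}
Fix $t\in\RR$ and put $q_\alpha=m_\alpha(Z_\alpha\le t)$. It suffices to show
that the $q_\alpha$ are all $0$ or all~$1$. By \eqref{eq:markov}
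and~\eqref{eq:subinv},
\[
m_\alpha(Z_\alpha\le t\mid\up x)\ge q_{\alpha\cdot x}\qquad(x\in\M_\alpha).
\]
Suppose that some $q_\beta$ is positive. By transitivity they all are, so
$\delta=\min_\beta q_\beta>0$. Each event $\{T_n=p\}$ is a cylinder, hence
$m_\alpha(Z_\alpha\le t\mid T_n)\ge\delta$ a.s. The $\sigma$-algebras
$\sigma(T_n)$ increase. They generate the Borel sets up to null sets, since
$\up x=\bigcup_n\{x\le T_n\}$ a.s.\ by Lemma~\ref{lem:fair}. L\'evy's law gives
$\mathbf 1_{\{Z_\alpha\le t\}}\ge\delta$ a.s., that is, $q_\alpha=1$.
\end{proof}

\subsection{The Strong law of large numbers}

A \emph{test function} is a family $\varphi_\alpha:\M_\alpha\to\RR$ of one of
two kinds. Either it is \emph{additive}:
$\varphi_\alpha(xy)=\varphi_\alpha(x)+\varphi_{\alpha\cdot x}(y)$ whenever
$xy\in\M_\alpha$. Or it is non-negative, and
$\varphi_\alpha(x)\le\varphi_\alpha(xy)\le
\varphi_\alpha(x)+\varphi_{\alpha\cdot x}(y)$ whenever $xy\in\M_\alpha$. Let
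$L$ be the largest $|\varphi_\beta(b)|$ over states $\beta$ and letters
$b\in\M_\beta$. In both cases, appending the letters of $y$ one at a time for
the second inequality,
\begin{equation}\label{eq:test}
\varphi_\alpha(xy)\le\varphi_\alpha(x)+\varphi_{\alpha\cdot x}(y),\qquad
|\varphi_\alpha(xy)-\varphi_\alpha(x)|\le L|y| .
\end{equation}

Put $h_\alpha(c)=m_\alpha(C_1=c)$. Since
$f_\alpha(c)=\sum_{c'\supseteq c}h_\alpha(c')$ for $c\in\C$, this is the
M\"obius transform of $f_\alpha$ used in~\cite{AJ}. For stable pairs, define
\[
Q_{(\alpha,c),(\beta,d)}=
\mathbf 1_{\{\beta=\alpha\cdot c\}}\mathbf 1_{\{c\to d\}}\,
f_\alpha(c)\,\frac{h_\beta(d)}{h_\alpha(c)} .
\]
Lemma~\ref{lem:chain} below shows that $Q$ is well defined and is the
transition matrix of the chain of state-and-cliques.

\begin{theorem}[{\cite[Th.~5.6]{AJ}}]\label{thm:lln}
Let $\varphi$ be a test function.
\begin{enumerate}
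\item There is a real constant $k_\varphi$ such that, for every state $\alpha$
and $m_\alpha$-almost every~$\omega$,
\[
\max_{y\le\omega,\ |y|=n}\
\Bigl|\frac{\varphi_\alpha(y)}{|y|}-k_\varphi\Bigr|
\xrightarrow[n\to\infty]{}0 .
\]
\item Let $J$ be any final component of\/ \DSCP. The restriction of $Q$ to $J$
has a unique invariant distribution~$\pi_J$. If $\varphi$ is additive, then
\[
k_\varphi=\frac{\sum_{(\alpha,c)\in J}\pi_J(\alpha,c)\,\varphi_\alpha(c)}
{\sum_{(\alpha,c)\in J}\pi_J(\alpha,c)\,|c|}.
\]
\end{enumerate}
\end{theorem}

Point 1 gives the convergence required in~\cite{AJ}: for $\eta>0$ and any long
enough prefix~$x$, one has $|\varphi_\alpha(y)/|y|-k_\varphi|<\eta$ whenever
$x\le y\le\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:lln}, point 1]
\emph{The upper and lower limits are constants.} For $\omega\in\BM_\alpha$, let
$Z^+_\alpha(\omega)$ and $Z^-_\alpha(\omega)$ be the upper and lower limits of
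$\varphi_\alpha(y)/|y|$ over the prefixes $y$ of~$\omega$, as $|y|\to\infty$.
They are measurable, and they lie in $[-L,L]$ by~\eqref{eq:test}. Let
$\omega=x\xi$ be fair. By Lemma~\ref{lem:fair}, its prefixes are, with finitely
many exceptions, the traces $xy$ with $y\le\xi$. The first inequality of
\eqref{eq:test} then gives
$Z^\pm_\alpha(\omega)\le Z^\pm_{\alpha\cdot x}(\xi)$. By Theorem~\ref{thm:01},
$Z^\pm_\alpha=k^\pm$ a.s., for constants $k^\pm$ independent of~$\alpha$.

\emph{The two constants agree.} Let $\pi$ be any invariant distribution of~$P$.
On the set of pairs $(\alpha,\omega)$ with $\omega\in\BM_\alpha$ fair, consider
\[
\pr=\sum_\alpha\pi_\alpha\,\delta_\alpha\otimes m_\alpha,\qquad
\theta(\alpha,\omega)=\bigl(\alpha\cdot T_1(\omega),\,
T_1(\omega)^{-1}\omega\bigr).
\]
By~\eqref{eq:markov}, the preimage under $\theta$ of $\{\beta\}\times A$ has
measure $\sum_\alpha\pi_\alpha P_{\alpha,\beta}\,m_\beta(A)=
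\pi_\beta m_\beta(A)$. So $\theta$ preserves~$\pr$. By~\eqref{eq:merge},
$\theta^n(\alpha,\omega)=(\alpha\cdot T_n,T_n^{-1}\omega)$ and
$T_{n+k}=T_n\,(T_k\circ\theta^n)$.

The function $N_a$ is integrable by Theorem~\ref{thm:bound}. So is $T_1$'s
length, because $T_1=ua$ with $u\in\M^a$, whence $|T_1|\le N_a$. In view
of~\eqref{eq:test}, Kingman's theorem applies to each of the three sequences
\[
\varphi_\alpha(T_n),\qquad |T_n|,\qquad\sum_{j<n}N_a\circ\theta^j .
\]
Hence, $\pr$-a.s., there are finite numbers $\Phi$ and $\ell$ with
\[
\frac{\varphi_\alpha(T_n)}n\to\Phi,\qquad\frac{|T_n|}n\to\ell\ge1,\qquad
\frac{N_a\circ\theta^n}n\to0 .
\]
Let $y$ be a prefix of $\omega$ and $n=|y|_a$. By fairness, $n\to\infty$ as
$|y|\to\infty$. By~\eqref{eq:rest}, $y=T_nz$ with $|z|<N_a\circ\theta^n=o(n)$.
So $|y|=\ell n+o(n)$, and $\varphi_\alpha(y)=\Phi n+o(n)$ by~\eqref{eq:test},
uniformly in~$y$. Thus $Z^+=Z^-=\Phi/\ell$ holds $\pr$-a.s., and $k^+=k^-$.
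\end{proof}

The formula of point 2 needs the law of the sequence of cliques, first obtained
in \cite{A19} and \cite[Cor.~4.15]{AJ}. We include a proof. Write
$Y_n=C_1\cdots C_n$, with $Y_0=\ve$.

\begin{lemma}\label{lem:chain}
A state-and-clique $(\alpha,c)$ is stable if and only if $h_\alpha(c)>0$. Under
$m_\alpha$, the sequence $(\alpha\cdot Y_{n-1},C_n)_{n\ge1}$ is a Markov chain
on \DSCP\ with transition matrix~$Q$.
\end{lemma}

\begin{proof}
Let $x$ be a protection of $(\alpha,c)$, and let $\omega\in\up x\cap\BM_\alpha$.
The union of the prefixes $x$ and $C_1(\omega)$ has first clique $C_1(\omega)$,
so $C_1(\omega)=c$. Hence $h_\alpha(c)\ge f_\alpha(x)>0$. Conversely, if
$h_\alpha(c)>0$, some fair $\omega\in\BM_\alpha$ has $C_1(\omega)=c$. Take a
prefix $x$ of $\omega$ containing every letter. No piece added to $x$ can be
minimal, so $x$ is a protection of $(\alpha,c)$.

Let $c_1\to\dots\to c_n$ be non-empty cliques whose product is in~$\M_\alpha$,
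and put $x=c_1\cdots c_{n-1}$. By~\eqref{eq:normal}, the first $n$ cliques of
$\omega$ are $c_1,\dots,c_n$ exactly when $x\le\omega$ and
$C_1(x^{-1}\omega)=c_n$. By~\eqref{eq:markov}, this event has probability
$f_\alpha(x)h_{\alpha\cdot x}(c_n)$. So a.s.\ only stable pairs occur, and the
ratios of these probabilities for successive $n$ are the entries of~$Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}, point 2]
By Lemma~\ref{lem:chain}, the positive entries of $Q$ are exactly the edges
of~\DSCP. So $Q$ restricts to an irreducible stochastic matrix on~$J$. Choose
$(\beta,d)\in J$. The event $\{C_1=d\}$ has positive $m_\beta$-probability, and
on it the chain stays in~$J$. By the ergodic theorem for finite chains, a.s.\
on this event,
\begin{equation}\label{eq:chain}
\frac{|Y_n|}n\to\sum_{(\alpha,c)\in J}\pi_J(\alpha,c)\,|c|,\qquad
\frac{\varphi_\beta(Y_n)}n\to
\sum_{(\alpha,c)\in J}\pi_J(\alpha,c)\,\varphi_\alpha(c).
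\end{equation}
The $Y_n$ are prefixes of~$\omega$, so $\varphi_\beta(Y_n)/|Y_n|\to k_\varphi$
a.s.\ by point~1.
\end{proof}

\subsection{The speedup}

\begin{corollary}[{\cite[Prop.~5.11]{AJ}}]
Under each $m_\alpha$, the ratio $|y|/\tau(y)$ converges a.s.\ along the
prefixes of $\omega$ to a constant, the \emph{speedup}. This constant equals
$\sum_{(\alpha,c)\in J}\pi_J(\alpha,c)\,|c|$ for every final component $J$
of\/~\DSCP.
\end{corollary}

\begin{proof}
The height is a test function and $\tau(Y_n)=n$. Compare
Theorem~\ref{thm:lln}, point~1, with the first limit in~\eqref{eq:chain}.
\end{proof}

\paragraph{Example.}
The running example of~\cite{AJ} can be solved from the cuts alone. It has
$\M=\langle a,b,c\mid ab=ba\rangle$ and $X=\{0,1,2\}$. The letter $a$ swaps $0$
and $1$ and fixes~$2$. The letter $b$ sends every state to~$2$. The letter $c$
sends $2$ to~$0$ and is forbidden elsewhere. Give weight $1$ to every allowed
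trace, and cut at~$c$.

The elements of $\Pyr_1$ are the traces $a^ib^jc$. All of them are allowed from
state~$2$, those with $j\ge1$ are allowed from $0$ and~$1$, and they lead
to~$0$. The rows of $P$ sum to~$1$, so
\[
\frac{r^2}{(1-r)^2}=\frac{r^2\,\Gamma(1,0)}{(1-r)^2}
=\frac{r\,\Gamma(2,0)}{(1-r)^2}=1 .
\]
This gives $\rho=1/2$ and $U=(1,1,2)$. Under $m_0$, a run is a product of
independent blocks $a^ib^jc$, with $i\ge0$ and $j\ge1$, each chosen with
probability $2^{-(i+j+1)}$. A block has mean length~$4$. Its height
$\max(i,j)+1$ has mean $10/3$, and the heights of successive blocks add up. The
speedup is therefore~$6/5$.

\end{document}
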